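\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\prf{\textit{Proof. }}
\newcommand\qed{\hfill\ensuremath{\square}}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\lea}{<^+}
\newcommand{\gea}{>^+}
\newcommand{\eqa}{=^+}
\newcommand\m{{\mathbf m}}
\newcommand\K{{\mathbf K}}
\newcommand\I{{\mathbf I}}
\renewcommand\d{{\mathbf d}}
\newcommand\D{{\mathbf D}}
\newcommand\ch{{\mathcal H}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Dom{\mathrm{Dom}}

\begin{document}
\title{A Greedy Proof That All Sampling Methods Produce Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein's outlier theorem says that a large finite set of numbers has a
member of high randomness deficiency, unless the set has much information
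about the halting sequence. We give a short proof of the theorem in its
full weighted form, with a sharper error term. The proof consists of one
greedy enumeration and two applications of the coding theorem. It needs no
stochasticity, games, probabilistic method or left-total machines. We also
derive the companion results on discrete sampling, infinite sequences and
binary predicates.
\end{abstract}

\section{Introduction}

An observation is an outlier for a model when the model explains it badly.
Algorithmic information theory measures this by comparing two code
lengths. A computable semi-measure $P$ over $\N$ gives the number $a$ a
code of about $-\log P(a)$ bits, whereas the shortest program for $a$ has
$\K(a|P)$ bits. The gap
$$\d(a|P)=\lfloor-\log P(a)\rfloor-\K(a|P)$$
is the \textit{deficiency of randomness} of $a$. When the universal machine
is relativized to $P$, it equals $\log(\m(a)/P(a))$ up to a constant,
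where $\m$ is the universal probability.

A \textit{sampling method} is a randomized algorithm $A$ that on input $n$
almost surely returns a set $A(n)$ of $2^n$ numbers. Epstein
\cite{Epstein21} proved that such a method cannot avoid deficiencies close
to $n$.\\

\noindent\textbf{Corollary.}
\textit{Let $P$ be a computable semi-measure and $A$ a sampling method.
For some constant $c_{P,A}$ and all $n,k\in\N$,}
$$\Pr\Big(n-\max_{a\in A(n)}\d(a|P)>k\Big)<2^{-k+2\K(n,k)+c_{P,A}}.$$

Behind this is the main theorem of \cite{Epstein21}, which concerns an
individual set $D$ and its information $\I(D:\ch)=\K(D)-\K(D|\ch)$ about
the halting sequence $\ch$.\\

\noindent\textbf{Theorem.}
\textit{Relativize to a computable semi-measure $P$. If $D\subset\N$ is
finite and $s=\lfloor\log\sum_{a\in D}\m(a)/P(a)\rfloor$, then}
\begin{align*}
s<{}&\log\max_{a\in D}\frac{\m(a)}{P(a)}+\I(D:\ch)\\
&+O\big(\K(s)+\K(\I(D:\ch))\big).
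\end{align*}

Our contribution is a simpler proof of this theorem. It is contained in
Sections \ref{sec:greedy} and \ref{sec:main}, and it gives the error term
$2\K(s-\I(D:\ch))+O(1)$.

The idea is as follows. We enumerate a set $S$, adding $a$ whenever the
finite sets that contain $a$ and still miss $S$ have universal probability
above $2^rP(a)$. Each finite set pays for at most one addition, so
$P(S)\leq2^{-r}$, and the members of $S$ are outliers. The sets that miss
$S$ forever have little probability, and $\ch$ can recognize them. So
$\ch$ shortens their descriptions.

\subsection{Infinite Sequences and Binary Predicates}

There are two further theorems in \cite{Epstein21}. One extends the
inequality above to sets of infinite sequences. The other bounds the
complexity of the simplest total extension of a finite binary predicate.
We obtain both in Sections \ref{sec:cont} and \ref{sec:pred}. The proof of
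the main theorem does not depend on those sections.

\section{Related Work}

The outlier theorem extends the theorem of Epstein and Levin that sets have
simple members \cite{EpsteinLe11,Levin16}. That result goes back, through
\cite{EpsteinBe11}, to an on-line covering theorem of Vereshchagin and
Vit\'anyi \cite{VV10}. A game proof of it appears in \cite{MSV12}.

The earlier proofs of these inequalities that we know of have two halves.
The first shows that a \textit{stochastic} set, one that is typical for a
simple finitely supported distribution, meets a small hitting set. The
second shows that a non-stochastic object has information about $\ch$. In
\cite{Epstein21} the first half is a weighted game, won by a randomized
strategy, and the second uses left-total machines. For the Epstein--Levin
theorem, Levin \cite{Levin16} builds the hitting set by keeping the mean of
an exponential test bounded. The proof in \cite{Epstein22b} follows Levin's
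and replaces left-total machines by approximations to Chaitin's $\Omega$.
The short proof in \cite{Epstein23} uses a random hitting set. It treats
the unweighted case $|D|=2^s$ of the outlier theorem and quotes the second
half as a lemma.

For sampling methods alone, \cite{Epstein22a} gives a direct argument with
a doubly exponential tail bound, for a probability bounded deficiency. That
argument does not concern individual sets. The treatment of partial
sampling methods in the same paper is the closest precedent we know for our
Lemma \ref{lmm:greedy}. It enumerates a hitting set against a lower
semi-computable distribution on sets of a fixed size, in batches found by
the probabilistic method.

Greedy selection, and its analysis by charging and exchanging two sums, are
classical in set cover \cite{Lovasz75,Chvatal79}. Greedy covering is also
used in \cite{VV10}. Compressing a rare and $\ch$-recognizable object is
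the usual way to bound $\I(\cdot:\ch)$ from below, as in \cite{Levin16}.
What we add is to run a threshold rule against $\m$ itself, and to bound
the weight of the missed sets separately at each point. This removes the
intermediate distribution, and with it both halves of the earlier proofs.

\section{Conventions}

Logarithms are binary. We write $\lea$, $\gea$, $\eqa$ for relations that
hold up to an additive constant, and $[X]$ for the truth value, 0 or 1, of
a statement $X$. Strings, integers and tuples are identified with natural
numbers. A finite set $G$ is coded by the list $\langle G\rangle$ of its
members in increasing order, and $\K(G)$ means $\K(\langle G\rangle)$. A
semi-measure is a nonnegative function whose sum is at most 1.

Fix a universal prefix-free machine $U$. For a string or oracle $y$, the
length of a shortest program for $x$ given $y$ is $\K(x|y)$. The sum of
$2^{-\|p\|}$ over all such programs $p$ is $\m(x|y)$, so
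$\m(x|y)\geq2^{-\K(x|y)}$. The halting sequence $\ch$ is the characteristic
sequence of the domain of $U$. Relativizing to a computable function means
that $U$ has a program for that function on an auxiliary tape. Constants do
not depend on the function unless indicated.

We use subadditivity of $\K$, the bounds $\K(x|y)\lea\K(x)$ and
$\K(j)\lea2\log(|j|+2)$ for $j\in\Z$, and the coding theorem
\cite{Levin74,Chaitin75,LiVi08}. The coding theorem says that
$\K(x|y)\eqa-\log\m(x|y)$, and that $\m(\cdot|y)$ dominates, up to a
constant factor, each semi-measure that is lower semi-computable given $y$.
If semi-measures $\mu_r$, $r\in\Z$, are lower semi-computable given $y$,
uniformly in $r$, then applying it to $\sum_r2^{-\K(r|y)}\mu_r$ gives
\begin{equation}\label{eq:coding}
\K(x|y)\lea-\log\mu_r(x)+\K(r|y).
\end{equation}

\section{Greedy Hitting Sets}\label{sec:greedy}

Relativize to a computable function $W:\N\to\R_{\geq0}$, which need not be
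summable. Let $G$ range over the finite subsets of $\N$. For
$S\subseteq\N$, define the \textit{load} of $a$ by
$$L(a,S)=\sum\{\m(\langle G\rangle):a\in G,\ G\cap S=\emptyset\}.$$
Note that $L(a,S)=0$ when $a\in S$.\\

\begin{lmm}\label{lmm:greedy}
There are sets $S_r\subseteq\N$, enumerable uniformly in $r\in\Z$, such
that
\begin{enumerate}
\item[(a)] $\sum_{a\in S_r}2^rW(a)\leq1$,
\item[(b)] $L(a,S_r)\leq2^rW(a)$ for every $a\in\N$.\\
\end{enumerate}
\end{lmm}

\prf
Take computable rational approximations $\m_t\uparrow\m$ and
$W_t\downarrow W$, with each $\m_t$ given by a finite table. Let $L_t$ be
$L$ with $\m_t$ in place of $\m$. Start with $S=\emptyset$ and visit all
pairs $(a,t)$ in a computable order. At $(a,t)$,
$$\text{add $a$ to $S$ if }L_t(a,S)>2^rW_t(a).$$
Let $S_r$ be the set of all numbers ever added.

When $a$ is added, the sets counted in $L(a,S)$ have total probability
above $2^rW(a)$. From then on they meet $S$, so they are never counted
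again. As $\sum_G\m(\langle G\rangle)\leq1$, this proves (a).

If (b) fails at $a$, then $L_t(a,S_r)>2^rW_t(a)$ for some $t$. At the visit
to $(a,t)$ we have $S\subseteq S_r$, so $L_t(a,S)\geq L_t(a,S_r)$ and $a$
is added. But then $L(a,S_r)=0$, and (b) holds at $a$.\qed

\section{The Outlier Theorem}\label{sec:main}

It costs nothing extra to prove a stronger statement, in which the sum uses
$\m(a|\ch)$ in place of $\m(a)$.\\

\begin{thr}\label{thr:general}
Relativize to a computable $W:\N\to\R_{\geq0}$. Let $D$ be a nonempty
finite set on which $W$ is positive, and let $u\in\Z$ satisfy
$$u+\I(D:\ch)\leq\log\sum_{a\in D}\frac{\m(a|\ch)}{W(a)}.$$
Then $u\lea\log\max_{a\in D}\m(a)/W(a)+2\K(u)$.\\
\end{thr}

\prf
By (a), the functions $a\mapsto2^rW(a)[a\in S_r]$ are semi-measures. They
are lower semi-computable uniformly in $r$, so (\ref{eq:coding}) gives
\begin{equation}\label{eq:hit}
a\in S_r\ \Longrightarrow\ \K(a)\lea-\log W(a)-r+\K(r).
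\end{equation}

For the sets that miss $S_r$, define
$$\nu_r(G)=[G\cap S_r=\emptyset]\,\m(\langle G\rangle)
\sum_{a\in G}\frac{\m(a|\ch)}{2^rW(a)},$$
where terms with $W(a)=0$ are omitted. Exchanging the sums and using (b),
$$\sum_G\nu_r(G)=\sum_{a:W(a)>0}\m(a|\ch)\frac{L(a,S_r)}{2^rW(a)}\leq1.$$
Since $\ch$ decides membership in $S_r$, the semi-measures $\nu_r$ are
lower semi-computable given $\ch$, uniformly in $r$. If $D$ misses $S_r$,
the hypothesis on $u$ yields
$$\nu_r(D)\geq2^{-\K(D)-r+u+\I(D:\ch)}=2^{u-r-\K(D|\ch)}.$$
Apply (\ref{eq:coding}) with $y=\ch$ and cancel $\K(D|\ch)$ to get
\begin{equation}\label{eq:miss}
D\cap S_r=\emptyset\ \Longrightarrow\ u\lea r+\K(r).
\end{equation}

Now take $r=u-\K(u)-c$. A shortest program for $u$ provides both $u$ and
$\K(u)$, so $\K(r)\lea\K(u)+\K(c)$. Hence $r+\K(r)\lea u-c+\K(c)$. Fix a
constant $c$ so large that the conclusion of (\ref{eq:miss}) is false. Then
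some $a\in D$ lies in $S_r$, and by (\ref{eq:hit}),
$$\log\frac{\m(a)}{W(a)}\gea r-\K(r)\gea u-2\K(u).$$
This is the claimed bound.\qed\\

\begin{thr}[Outlier Theorem]\label{thr:main}
Relativize to a computable semi-measure $P$ over $\N$. For every finite
$D\subset\N$ and every integer $s\leq\log\sum_{a\in D}\m(a)/P(a)$,
$$s\lea\log\max_{a\in D}\frac{\m(a)}{P(a)}+\I(D:\ch)+2\K(s-\I(D:\ch)).$$
The last term is $\lea2\K(s)+2\K(\I(D:\ch))$.\\
\end{thr}

\prf
If $P$ vanishes somewhere on $D$, the right side is infinite. Otherwise
take a constant $c_0\in\N$ with $\m(a)\leq2^{c_0}\m(a|\ch)$ for all $a$,
and apply Theorem \ref{thr:general} to $W=P$ and
$u=s-\I(D:\ch)-c_0$.\qed

\section{Discrete Sampling}

The sampling bound follows from Lemma \ref{lmm:greedy} and
(\ref{eq:hit}), with no use of the halting sequence.\\

\begin{cor}\label{cor:sampling}
Let $P$ be a computable semi-measure and $A$ a sampling method. For some
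constant $c_{P,A}$ and all $n,k\in\N$,
$$\Pr\Big(n-\max_{a\in A(n)}\d(a|P)>k\Big)<2^{-k+2\K(n,k)+c_{P,A}}.$$
\end{cor}

\prf
Relativize to $W=P$. This raises $\K(n,k)$ by at most a constant. Summing
(b) over all $a$ gives
$$\sum_{G:\,G\cap S_r=\emptyset}|G|\,\m(\langle G\rangle)\leq2^r.$$
By (\ref{eq:coding}), $\Pr(A(n)=G)\leq2^{\K(n)+c_A}\m(\langle G\rangle)$
for a constant $c_A$. Since $|A(n)|=2^n$, it follows that
$$\Pr(A(n)\cap S_r=\emptyset)\leq2^{r-n+\K(n)+c_A}.$$
Take $r=n-k+\K(n,k)+c$, so that $\K(r)\lea\K(n,k)+\K(c)$. For a large
constant $c$, (\ref{eq:hit}) shows that $\d(a|P)\geq n-k$ for all
$a\in S_r$. So the event in the statement forces $A(n)$ to miss $S_r$. The
bound follows because $\K(n)\lea\K(n,k)$.\qed

\section{Infinite Sequences}\label{sec:cont}

Let $P$ be a computable probability measure over $\{0,1\}^\infty$, and let
$P(x)$ be the measure of the sequences that extend $x$. The deficiency of a
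sequence $\alpha$ is
$$\D(\alpha|P)=\sup_{x\sqsubset\alpha}\big(-\log P(x)-\K(x|P)\big),$$
where $x$ ranges over the prefixes of $\alpha$. For
$Z\subseteq\{0,1\}^\infty$, let $Z_{\leq n}$ be the set of $n$-bit prefixes
of its members, and let
$\langle Z\rangle=\langle Z_{\leq1}\rangle\langle Z_{\leq2}\rangle\cdots$.
Levin's information \cite{Levin74} between two sequences is
$$\I(\alpha:\beta)=\log\sum_{x,y}\m(x|\alpha)\m(y|\beta)
2^{\K(x)+\K(y)-\K(x,y)}.$$
Keeping a single term with $x=y$ shows that $\I(\alpha:\ch)\gea0$ and that
\begin{equation}\label{eq:single}
\K(x)-\K(x|\ch)\lea\I(\alpha:\ch)+\K(x|\alpha).
\end{equation}
We also use the halting probability $\Omega=\sum_x\m(x)$. It is irrational
and computable from $\ch$, and its first $k$ bits have complexity
$\gea k$ \cite{Chaitin75}.\\

\begin{thr}\label{thr:cont}
Relativize to $P$. Let $Z\subseteq\{0,1\}^\infty$ and
$J=\I(\langle Z\rangle:\ch)$. If $s\in\N$ and
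$s<\log\sum_{\alpha\in Z}2^{\D(\alpha|P)}$, then
$$s<\sup_{\alpha\in Z}\D(\alpha|P)+J+O\big(\K(s)+\log\max\{J,2\}\big).$$
\end{thr}

\noindent\textit{Informal Proof.} We cut the sequences at a length $N$ and
apply Theorem \ref{thr:general} to $Z_{\leq N}$. The length must be large,
and it must be easy to describe both from $\langle Z\rangle$ and from
$\ch$. As in \cite{Epstein21}, a prefix of $\Omega$ supplies such a
length.\\

\prf
We may assume that $J$ and the supremum are finite. Then $P$ is positive on
all prefixes of members of $Z$. Put $j=\max\{\lceil J\rceil,2\}\eqa J$ and
$E=\K(s)+\lceil\log j\rceil$.\\

\noindent\textit{1. A sufficient length.}\\
Let $\tau(x)=\max_{y\sqsubseteq x}2^{-\K(y)}/P(y)$ if $P(x)>0$, and
$\tau(x)=0$ otherwise. This function is lower semi-computable. Bounding the
maximum by a sum shows that, for every $n$,
\begin{equation}\label{eq:test}
\sum_{\|x\|=n}P(x)\tau(x)\leq\sum_y2^{-\K(y)}\leq1.
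\end{equation}
Along each $\alpha\in Z$, the values of $\tau$ increase to
$2^{\D(\alpha|P)}$. So $T(n)=\sum_{x\in Z_{\leq n}}\tau(x)$ is
nondecreasing. It eventually exceeds $2^s$, because some finite subset of
$Z$ already satisfies the hypothesis, and the prefixes of its members are
eventually distinct. A search using $s$ and $\langle Z\rangle$ therefore
finds an $n$ with $T(n)>2^s$, and $\K(n|\langle Z\rangle)\lea\K(s)$.\\

\noindent\textit{2. A length that is also simple given $\ch$.}\\
Let $\Omega_t\uparrow\Omega$ be a computable sequence of dyadic rationals,
written with terminating expansions. Let $k$ be the first position at which
$\Omega_n$ and $\Omega$ differ, and let $b$ be the first $k$ bits of
$\Omega$. Then $b$ consists of the first $k-1$ bits of $\Omega_n$ followed
by 1, and $\Omega_n<0.b<\Omega$. Let $N$ be the least $t$ with
$\Omega_t\geq0.b$. Then $N>n$, and $N$ is computable from $b$. Moreover,
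$$\K(b|\ch)\lea\K(k),\qquad\K(b|\langle Z\rangle)\lea\K(s)+\K(k).$$
By (\ref{eq:single}), $k\lea\K(b)\lea j+\K(s)+2\K(k)$. Hence
$k=O(j+\K(s))$ and $\K(k)=O(E)$. So both $\K(N|\ch)$ and
$\K(N|\langle Z\rangle)$ are $O(E)$.\\

\noindent\textit{3. Application of Theorem \ref{thr:general}.}\\
Take $D=Z_{\leq N}$ and $W(x)=P(x)$ for all strings $x$. By
(\ref{eq:test}) and (\ref{eq:coding}), each $x\in D$ satisfies
$\K(x|\ch)\lea-\log(P(x)\tau(x))+\K(N|\ch)$. Therefore
$$\log\sum_{x\in D}\frac{\m(x|\ch)}{P(x)}\geq\log T(N)-O(E)\geq s-O(E).$$
Also $\K(D|\langle Z\rangle)=O(E)$, so (\ref{eq:single}) gives
$\I(D:\ch)\leq j+O(E)$. For a large constant $C\in\N$, Theorem
\ref{thr:general} thus applies with $u=s-j-CE$, and $\K(u)=O(E)$. It yields
$x\in D$ with $-\log P(x)-\K(x)\geq s-j-O(E)$. Any $\alpha\in Z$ that
extends $x$ has $\D(\alpha|P)$ at least this large.\qed

\section{Completing Binary Predicates}\label{sec:pred}

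A finite binary predicate $\gamma$ maps a finite set
$\Dom(\gamma)\subset\N$ to $\{0,1\}$, and is coded by its graph. The
complexity of a total predicate is the length of a shortest program that
computes it.\\

\begin{thr}\label{thr:pred}
Every finite binary predicate $\gamma$ has a total extension $g$ with
$\K(g)\lea v+2\K(v)$, where $v=|\Dom(\gamma)|+\I(\gamma:\ch)$.\\
\end{thr}

\prf
Let $G_\gamma$ be the set of strings $x$ such that $x0^\infty$ extends
$\gamma$. The proof of Lemma \ref{lmm:greedy} needs only that membership in
a set is decidable from its code. So it applies to the sets $G_\gamma$,
with weights $\m(\gamma)$ and $W=1$, and (\ref{eq:hit}) holds as before.

For large $N$, a fraction $2^{-|\Dom(\gamma)|}$ of the $N$-bit strings lies
in $G_\gamma$. Averaging (b) over these strings and letting $N\to\infty$
shows that
$$\nu_r(\gamma)=[G_\gamma\cap S_r=\emptyset]\,\m(\gamma)\,
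2^{-|\Dom(\gamma)|-r}$$
is a semi-measure. It is lower semi-computable given $\ch$, uniformly in
$r$, since $\ch$ decides whether $G_\gamma$ meets $S_r$. By
(\ref{eq:coding}), if $G_\gamma$ misses $S_r$ then $-v\lea r+\K(r)$. As in
Theorem \ref{thr:general}, this is false for $r=-v-\K(v)-c$ with $c$ a
large constant. So some $x\in G_\gamma$ lies in $S_r$, and (\ref{eq:hit})
gives $\K(x)\lea v+2\K(v)$. Take $g=x0^\infty$.\qed

\section{Discussion}

The greedy rule never consults the probabilities $\m(a)$ of the points.
They enter only afterwards, as coefficients in a weighted sum of the
inequalities (b). This is why no game against their growing approximations
is needed, and why they may be replaced by $\m(a|\ch)$.

Taking $W=1$ in Theorem \ref{thr:general} gives the Epstein--Levin theorem
in the form $\min_{a\in D}\K(a)\lea v+2\K(v)$, where
$v=\lceil-\log\sum_{a\in D}\m(a)\rceil+\I(D:\ch)$.

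Because the proof bypasses stochasticity, it does not give the intermediate
bounds of \cite{Epstein21,Levin16} that are stated in terms of that
quantity. Nor does Corollary \ref{cor:sampling} recover the doubly
exponential tail of \cite{Epstein22a}. We have not determined whether the
coefficient 2 in Theorem \ref{thr:general} can be lowered.

\begin{thebibliography}{99}

\bibitem{Chaitin75} G. J. Chaitin, ``A theory of program size formally
identical to information theory,'' \emph{J. ACM}, vol. 22, no. 3,
pp. 329--340, 1975.

\bibitem{Chvatal79} V. Chv\'atal, ``A greedy heuristic for the set-covering
problem,'' \emph{Math. Oper. Res.}, vol. 4, no. 3, pp. 233--235, 1979.

\bibitem{Epstein21} S. Epstein, ``All sampling methods produce outliers,''
\emph{IEEE Trans. Inf. Theory}, vol. 67, no. 11, pp. 7568--7578, 2021.
arXiv:1304.3872.

\bibitem{Epstein22a} S. Epstein, ``The outlier theorem revisited,''
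arXiv:2203.08733, 2022.

\bibitem{Epstein22b} S. Epstein, ``Derandomization under different resource
constraints,'' arXiv:2211.14640, 2022.

\bibitem{Epstein23} S. Epstein, ``On the existence of anomalies,''
arXiv:2302.05972, 2023.

\bibitem{EpsteinBe11} S. Epstein and M. Betke, ``An information theoretic
representation of agent dynamics as set intersections,'' arXiv:1107.0998,
2011.

\bibitem{EpsteinLe11} S. Epstein and L. A. Levin, ``Sets have simple
members,'' arXiv:1107.1458, 2011.

\bibitem{Levin74} L. A. Levin, ``Laws of information conservation
(nongrowth) and aspects of the foundation of probability theory,''
\emph{Probl. Inf. Transm.}, vol. 10, no. 3, pp. 206--210, 1974.

\bibitem{Levin16} L. A. Levin, ``Occam bound on lowest complexity of
elements,'' \emph{Ann. Pure Appl. Logic}, vol. 167, no. 10, 2016.
arXiv:1403.4539.

\bibitem{LiVi08} M. Li and P. Vit\'anyi, \emph{An Introduction to
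Kolmogorov Complexity and Its Applications}, 3rd ed. Springer, 2008.

\bibitem{Lovasz75} L. Lov\'asz, ``On the ratio of optimal integral and
fractional covers,'' \emph{Discrete Math.}, vol. 13, pp. 383--390, 1975.

\bibitem{MSV12} A. Muchnik, A. Shen, and M. Vyugin, ``Game arguments in
computability theory and algorithmic information theory,''
arXiv:1204.0198, 2012.

\bibitem{VV10} N. Vereshchagin and P. Vit\'anyi, ``Rate distortion and
denoising of individual data using Kolmogorov complexity,''
\emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, pp. 3438--3454, 2010.

\end{thebibliography}
\end{document}
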